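# A universal limit law for the disconnection time of discrete cylinders with large bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_N$ be the first time at which the trace of simple random walk separates the two ends of $G_N\times\mathbb Z$. Its limit law is known when $G_N$ is a discrete torus. We show that, after a deterministic normalization, the same law appears for every sequence of bases with bounded degrees and uniformly superlinear volume growth. No symmetry and no local limit of the bases is assumed. To leading order, disconnection takes place when the maximal local time of the $\mathbb Z$-component reaches a deterministic level. The main step is a sharp threshold for long vacant crossings in a Poisson cloud of killed walks. The result applies to boxes, Sierpinski graphs, regular trees and all bounded-degree expanders.

## 1. Introduction

Dembo and Sznitman [DS] showed that random walk needs $N^{2d+o(1)}$ steps to disconnect $(\mathbb Z/N\mathbb Z)^d\times\mathbb Z$. This problem was one of the motivations for random interlacements [S10], with whose help Sznitman [S09a, S09b] identified the order $N^{2d}$ and a candidate limit law. Li, Liu and Wang [LLW] proved this law, using the sharpness theorem of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira [DGRST1] for interlacements on $\mathbb Z^{d+1}$.

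Sznitman [S08] asked how much of this depends on the base. He proved an upper bound $|G_N|^{2+o(1)}$ for all bases of bounded degree, and a lower bound $|G_N|^{2-o(1)}$ under further assumptions. Windisch [W] showed that, for a wide class of bases, the local pictures at times of order $|G_N|^2$ are random interlacements whose levels are Brownian local times. Disconnection is not a local event, and to our knowledge its limit law has not been obtained for any base other than the torus. We obtain it here under a volume condition alone.

Let $G_N$ be finite connected graphs with $|G_N|\to\infty$. We assume that, for some $\Delta,c_0,\epsilon_0>0$,

- **(H1)** all degrees in $G_N$ are at most $\Delta$;
- **(H2)** $|B(y,r)|\ge c_0r^{1+\epsilon_0}$ for all $y\in G_N$ and $1\le r\le\operatorname{diam}(G_N)$.

Run simple random walk on $G_N\times\mathbb Z$ from an arbitrary vertex. Let $T_N$ be the first time at which its trace meets every path from $G_N\times\{-M\}$ to $G_N\times\{M\}$, for all large $M$. Let $\tau_N(u)$ be the first time at which the walk has made at least $u|G_N|$ vertical steps out of one and the same layer $G_N\times\{z\}$. Write $\beta_N$ for half the average degree of $G_N$. Finally, with $L(v,t)$ the jointly continuous local time of a standard Brownian motion, put
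$$\zeta=\inf\{t\ge0:\ \sup\nolimits_v L(v,t)\ge1\}.$$

**Theorem 1.1.** *Assume (H1) and (H2). There are numbers $u_N$, with $c\le u_N\le C\log\log|G_N|$ for large $N$, such that for every $\delta\in(0,1)$*
$$P\big[\tau_N((1-\delta)u_N)<T_N\le\tau_N((1+\delta)u_N)\big]\longrightarrow1.\tag{1.1}$$
*Moreover,*
$$\frac{T_N}{(1+\beta_N)\,u_N^2\,|G_N|^2}\ \text{ converges in distribution to }\zeta.\tag{1.2}$$

**Remark 1.2.** For the torus, comparison with [LLW] gives $u_N\to u_*/(d+1)$, where $u_*$ is the critical level of $\mathbb Z^{d+1}$. In general $u_N$ is a finite-size crossing threshold, see (7.1). We do not identify it with a critical level of a limit graph, and we do not prove that it converges or stays bounded. The proof uses neither [DGRST1] nor [LLW].

Here is an outline. We first compare the whole trace of the walk with a Poisson cloud of walks of polylogarithmic length, taken at a level proportional to the local time of the height. The cloud is a finitary interlacement in the sense of Bowen [B]. Comparisons of this kind on $\mathbb Z^d$ appear in [DGRST2]. It then suffices to prove a sharp threshold: if the vacant set of the cloud crosses a height slightly below $|G_N|$, then at a slightly smaller level it crosses a height slightly above $|G_N|$. Only vertical translations and reflections are available, and the crossing may run through a small, atypical part of the base.

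Three arguments are involved. The first finds a column $\{y\}\times\mathbb Z$ in which two very distant points are connected with inverse polylogarithmic probability. It applies the two-function OSSS inequality [OSSS] from both ends of a connection. The OSSS inequality was used to prove sharpness in [DRT], and its two-function form was used in [H2].

The second shows that nearby points of this column seldom lie in distinct large clusters. It is a relative of the bounds of Aizenman, Kesten and Newman [AKN] and Hutchcroft [H1], but rests on the FKG and Poincaré inequalities. The repeated bisection in it is borrowed from recent work on critical Bernoulli percolation [O, NP].

The third raises the connection probability close to one, after which connections can be chained. This way of combining uniqueness with a sharp threshold is due to Easo and Hutchcroft [EH]. For Poisson processes the method of Kahn, Kalai and Linial [KKL] breaks down, because one rare point can decide an event. We restore it for events of the trace, which are unchanged when two paths exchange their tails at a common vertex. Such rewiring is familiar from loop soups [We].

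Section 2 fixes notation, and Section 3 compares the walk with the cloud. Section 4 proves that rare events of the trace are unstable. The sharp threshold is established in Section 5 and bounded below in Section 6. Section 7 concludes the proof, and Section 8 gives examples.

Constants $c,C$ may change from line to line. They depend on $\Delta,c_0,\epsilon_0$, and on $\delta$ once it has been fixed. Inequalities are claimed for large $N$.

## 2. Notation and preliminary estimates

This section introduces the cloud and derives from (H2) the Green function bounds that we need.

Write $G=G_N$, $n=|G|$ and $D=\Delta+2$. The height of a site $x$ is $z(x)$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $e^{-c\log^2n}$.

Let $X$ be the lazy walk that moves to each neighbor with probability $1/(2D)$. Its kernel $p$ is symmetric, and erasing its lazy steps gives simple random walk. Put $Z_k=z(X_k)$, assume $Z_0=0$, and set
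$$L^z_k=\#\{i<k:Z_i=z\},\qquad g_t=\sum_{k\ge0}(1-1/t)^kp^k .$$
Let $q_s$ be the kernel of the continuous-time walk on $G$ that crosses each edge at rate $1/(2D)$. For a function $f$ on the cylinder, $\bar f$ denotes its average over each layer.

**Lemma 2.1.** *There is $\alpha\in(0,1)$ such that, for $s\ge1$, $f\ge0$ and $2\le t\le n^3$,*
$$|q_s(y,y')-1/n|\le Cs^{-1/2-\alpha},\tag{2.1}$$
$$\int_0^\infty\|e^{s(p-1)}(f-\bar f)\|_\infty\,ds\le C\|f\|_\infty^\alpha\|f\|_1^{1-\alpha},\tag{2.2}$$
$$\|g_tf\|_\infty\le C\|f\|_\infty^\alpha\|f\|_1^{1-\alpha}+C\sqrt t\,\|f\|_1/n.\tag{2.3}$$

*Proof.* The argument for (2.1) is classical, cf. [BCG]. Let $F=q_s(y,\cdot)-1/n$ and $a=F(y)>0$. By the spectral theorem the Dirichlet energy of $F$ is at most $a/s$. Cauchy–Schwarz along a geodesic then gives $F\ge a/2$ on $B(y,r)$, where $r=sa/(8D)$. Since $F$ sums to zero, this ball is not all of $G$, and it has at most $2/a$ points. So either $r<1$ or $c_0r^{1+\epsilon_0}\le2/a$. In both cases $a\le Cs^{-(1+\epsilon_0)/(2+\epsilon_0)}$. The off-diagonal bound follows by Cauchy–Schwarz.

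The kernel $e^{s(p-1)}$ is the product of $q_s$ and a kernel on $\mathbb Z$ bounded by $Cs^{-1/2}$. The integrand in (2.2) is therefore at most $\|f\|_\infty\wedge Cs^{-1-\alpha}\|f\|_1$. Integrating, and decreasing $\alpha$, gives (2.2). For (2.3), use $g_t=\int_0^\infty e^{-s/t}e^{(1-1/t)s(p-1)}ds$ and $e^{s(p-1)}\bar f\le C\|f\|_1/(n\sqrt s)$. ∎

We fix a large constant $A$, as required in Lemma 3.2, and the following scales, rounded to integers:
$$t_1=\log^An,\quad t_2=\frac{n^2}{\log^An},\quad h=\frac{\sqrt{t_2}}{\log n},\quad w=\sqrt{t_2}\log^2n,\quad \ell=t_1\log^3n,\quad k_0=n^2\log n .$$

For $t\in\{t_1,t_2\}$, let $P^t_x$ be the law of the lazy walk from $x$ killed with probability $1/t$ before each step. Put $\nu=t^{-1}\sum_xP_x^t$. The *cloud* is a Poisson process of labelled paths $(\gamma,v)$ with intensity $\nu\otimes dv$ on $v>0$. The union of the paths with label at most $v$ is $\mathcal I^v$, and its law is $\mathbb P_v$. Sites outside $\mathcal I^v$ are *vacant*, and $\leftrightarrow$ denotes connection by a vacant path. An *event of the trace* is a family of sets of sites. For instance, $\mathrm{Cr}(r)$ is the decreasing event that a vacant path joins the bottom and the top of $G\times[0,r]$.

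By symmetry of $p$, the $\nu$-integral of the number of visits to a site is $1$. Hence, by (2.3),
$$\nu(\gamma\ni x)=1/g_t(x,x)\in[c,1],\qquad\nu(\gamma\ni x,x')\le2g_t(x,x').\tag{2.4}$$

We use the FKG inequality for Poisson processes, as well as Russo's formula and the Poincaré inequality (see [LP]). With $D_\gamma f(I)=f(I\cup\gamma)-f(I)$, the last two read
$$\partial_v\mathbb E_vf=\int\mathbb E_v[D_\gamma f]\,d\nu,\qquad\operatorname{var}_vf\le v\int\mathbb E_v[(D_\gamma f)^2]\,d\nu.\tag{2.5}$$

In Sections 4–6 we replace the cylinder by the finite graph $\mathbb T=G\times\mathbb Z/H\mathbb Z$, with $H=n^3$. The bounds (2.3) and (2.4) remain valid there. W.o.p. no path with label at most $\log n$ and more than $t\log^3n$ sites meets a given region of polynomial size. Thus the two clouds can be taken to agree on $G\times[-n^2,n^2]$, w.o.p., at these levels.

## 3. Comparison of the walk with the cloud

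Here we show that the trace at height $z$ lies between those of two clouds with levels close to $L^z_k/n$.

**Proposition 3.1.** *Let $\delta>0$.*

*(i) For $t\in\{t_1,t_2\}$, one can couple $X$ with a cloud and with a $t$-step walk $\gamma^0$ from $X_0$, independent of the cloud, so that with probability tending to one*
$$x\in X_{[0,k]}\ \Longrightarrow\ x\in\gamma^0\cup\mathcal I^{L_k^{z(x)}/n+\delta}\qquad\text{for all }x\text{ and }k\le k_0 .$$

*(ii) For $t=t_1$, one can couple $X$ with a cloud so that with probability tending to one*
$$x\in\mathcal I^{L_k^{z(x)}/n-\delta}\ \Longrightarrow\ x\in X_{[0,k]}\qquad\text{for all }x\text{ and }k\le k_0 .$$

The path $\gamma^0$ is harmless. By (2.4), with probability at least $c$ a cloud of level $\delta$ has a path that visits $X_0$ and then survives for $t$ steps. Hence, for every decreasing event $F$,
$$\mathbb P[\gamma^0\cup\mathcal I^v\notin F]\le C\,\mathbb P_{v+\delta}[F^c].\tag{3.1}$$

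For the proof, let $a=\lfloor t/\log^3n\rfloor$. Let $(\sigma_i)$ be a Markov chain on $\{0,1\}$, started at $1$, that moves from $0$ to $1$ with probability $1/t$ and from $1$ to $0$ with probability $1/a$. Its stationary mean is $\pi=a/(a+t)$. Let $(\xi_i)$ be independent standard exponential variables. The sequences $X,\sigma,\xi$ are independent.

**Lemma 3.2.** *Let $z\in\mathbb Z$, and let $\rho$ be a probability measure on sites with $\|\rho\|_\infty\le a^{-1/3}$ and $\sum_x\rho(x)|z(x)-z|\le w$. Then w.o.p.*
$$\max_{k\le2k_0}\Big|\frac1\pi\sum_{i<k}\xi_i\sigma_i\rho(X_i)-\frac{L^z_k}n\Big|\le\frac1{\log n}.\tag{3.2}$$
*Moreover, w.o.p.*
$$|L_k^z-L_k^{z'}|\le n/\log n\qquad\text{for all }k\le2k_0\text{ and }|z-z'|\le w.\tag{3.3}$$

*Proof.* Suppose a Markov chain $\mathsf W$ has kernel $\mathsf P$ and $f=(1-\mathsf P)\chi$. The martingale part of $\chi(\mathsf W_i)$ has conditional variance $\mathsf P\chi^2-(\mathsf P\chi)^2\le(\mathsf P-1)\chi^2+2\chi f$. Doob's inequality gives
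$$E\max_{k\le2k_0}\Big|\sum_{i<k}f(\mathsf W_i)\Big|^2\le C\|\chi\|_\infty^2+C\|\chi\|_\infty\,E\sum_{i<2k_0}|f(\mathsf W_i)|.\tag{3.4}$$
Take $\mathsf W=(X,\sigma)$ and $f=\pi^{-1}\sigma\rho(x)-n^{-1}1_{\{z(x)=z\}}$. A solution is
$$\chi=\frac{\sigma-\pi}\pi\sum_k\Big(1-\frac1a-\frac1t\Big)^kp^k\rho+\int_0^\infty e^{s(p-1)}(\rho-\bar\rho)\,ds+\frac Dn\sum_{x'}\rho(x')\big(|z(x)-z|-|z(x)-z(x')|\big).$$
By Lemma 2.1, $\|\chi\|_\infty\le\log^{-20}n$ if $A$ is large, and $E\sum|f(\mathsf W_i)|\le\log^4n$. Inserting the factors $\xi_i$ adds a martingale of variance at most $\pi^{-2}a^{-1/3}\log n$. So the maximum in (3.2) has second moment at most $\log^{-10}n$, from every initial state.

Now consider the successive times at which the difference in (3.2) has moved by $\log^{-4}n$. By the strong Markov property, each occurs before $2k_0$ with conditional probability at most $1/2$. So w.o.p. there are at most $\log^2n$ of them. Also w.o.p. all increments are at most $\log^{-4}n$. This proves (3.2). The same argument with only the last term of $\chi$, and a union bound, proves (3.3). ∎

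*Proof of Proposition 3.1.* We use soft local times, by iterating Proposition 4.1 of Popov and Teixeira [PT]. Suppose that at each time $i$ at most one path is launched, the path $\gamma$ with conditional probability $d_i(\gamma)\nu(\gamma)$ given the past. Then there are a cloud, independent of the initial data, and independent standard exponentials $\xi_i$, independent of the launching process, with the following property. The paths launched before time $k$ are exactly the points $(\gamma,v)$ of the cloud with
$$v\le\mathcal G_k(\gamma):=\sum_{i<k}\xi_id_i(\gamma).$$
We may assume $\max_zL^z_{2k_0}\le n\log^{2/3}n$, since this has probability tending to one.

(i) Let $b=a\lceil\log^2n\rceil$. At first $X$ follows $\gamma^0$. At each time $k$ with $\sigma_k=1$, launch a path with probability $1/a$, as follows. Choose $R\ge1$ geometric with mean $t$, and $U$ uniform in $\{0,\dots,a-1\}$. From $X_k$ run one walk for $U$ steps backwards and an independent one for $R+2b-1-U$ steps forwards. Set $\sigma=0$ at the next $R$ times, and $\sigma=1$ from then until the next launch. Until that launch $X$ follows the forward part. It takes fresh steps if this part runs out, which w.o.p. does not happen before time $k_0$.

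The pair $(X,\sigma)$ has the law used in Lemma 3.2. Let $\rho_\gamma$ be the empirical measure of the first $a$ sites of $\gamma$. By symmetry of $p$, for paths with more than $2b$ sites,
$$d_i(\gamma)=\frac ta\Big(1-\frac1t\Big)^{-2b}\sigma_i\rho_\gamma(X_i)=\frac{1+O(1/\log n)}\pi\,\sigma_i\rho_\gamma(X_i).$$
Given $X_k$, a path launched at time $k$ is independent of the past and of $\xi$. W.o.p. its $\rho_\gamma$ satisfies the hypotheses of Lemma 3.2 with $z=Z_k$, because the number of visits to a site has a geometric tail by (2.3). A union bound over $k$ and the possible values of $X_k$ shows that every such path has label $\mathcal G_{k+1}(\gamma)\le L_k^{Z_k}/n+o(1)$. W.o.p. the path stays within height $w$ of $Z_k$, so (3.3) gives the claim.

(ii) Start from independent $X$ and $\sigma$. Whenever $\sigma_k=1$ is followed by exactly $R>a$ zeros, launch at time $k$ the path $(X_{k+a+1},\dots,X_{k+R})$. If $\gamma$ starts at $x'$, then
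$$d_i(\gamma)=\frac ta\Big(1-\frac1t\Big)^a\sigma_i\,p^{a+1}(X_i,x').$$
Lemma 3.2 applies to $\rho=p^{a+1}(\cdot,x')$ and gives $\mathcal G_k(\gamma)\ge L_k^{z(x')}/n-o(1)$, uniformly in $\gamma$ and $k$. W.o.p. all relevant paths and all runs of zeros have length at most $\ell$. By (3.3), a path through $x$ with label at most $L_k^{z(x)}/n-\delta$ is therefore launched before time $k-\ell$, and lies in $X_{[0,k]}$. ∎

## 4. Rare events of the trace are unstable

The aim of this section is a substitute for hypercontractivity. We work on $\mathbb T$ with $t=t_1$.

**Proposition 4.1.** *There is $\kappa\in(0,1)$ with the following property. Let $(\log\log n)^{1/\kappa}\le\Lambda\le\log n$, and let $v\ge\Lambda^{-\kappa}$ and $v+\Lambda^{-\kappa}\le v'\le\Lambda^\kappa$. If $B$ is an event of the trace with $\mathbb P_{v'}[B]\le2e^{-\Lambda}$, then*
$$\mathbb P[\mathcal I^v\in B,\ \mathcal I^{v'}\in B]\le e^{-\Lambda^\kappa}\big(\mathbb P_v[B]+\mathbb P_{v'}[B]\big).\tag{4.1}$$

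It follows from a Nash-type inequality.

**Lemma 4.2.** *Let $\log t\le K\le\log n$ and $1/K\le v\le K$. If $f\ge0$ is a function of the trace with $\mathbb E_vf^2=1$ and $\int\mathbb E_v[(D_\gamma f)^2]\,d\nu\le K$, then $\mathbb E_vf\ge\exp(-K^{C_1})$, for a constant $C_1\ge1$.*

*Proof of Proposition 4.1.* For $a\le v'$, let $f_a(\mathcal I^a)=\mathbb P[\mathcal I^{v'}\in B\mid\mathcal I^a]$ and $\Phi(a)=\mathbb E_af_a^2$. The quadratic variation of this martingale gives $\Phi'(a)=\int\mathbb E_a[(D_\gamma f_a)^2]\,d\nu$. Put $K=(\Lambda/4)^{1/C_1}$ and $\kappa=1/(4C_1)$.

If $\Phi'\ge K\Phi$ throughout $[v,v']$, then $\Phi(v)\le e^{-K(v'-v)}\mathbb P_{v'}[B]$. Otherwise Lemma 4.2 applies at some $a\in[v,v']$ and gives $\Phi(v)\le\Phi(a)\le e^{\Lambda/2}\mathbb P_{v'}[B]^2$. In both cases $\Phi(v)\le e^{-2\Lambda^\kappa}\mathbb P_{v'}[B]$. The left side of (4.1) is at most $(\mathbb P_v[B]\Phi(v))^{1/2}$. ∎

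*Proof of Lemma 4.2.* We may assume $f>0$. Let $\mathbb Q=f^2(\mathcal I^v)\,\mathbb P$. Since $\mathbb E_vf=\mathbb E_{\mathbb Q}[1/f]$, it suffices to show that
$$\mathbb Q[f\le\exp(K^C)]\ge1/2.\tag{4.2}$$

*Step 1: the density process.* Let $\mathcal F_a$ be generated by the paths with label at most $a$, and put $M_a=\mathbb E[f^2(\mathcal I^v)\mid\mathcal F_a]$. Under $\mathbb Q$, paths arrive with intensity $\phi_a(\gamma)\,\nu(d\gamma)\,da$, where
$$\phi_a(\gamma)=\mathbb E[f^2(\mathcal I^v\cup\gamma)\mid\mathcal F_{a-}]/M_{a-},$$
and
$$\log M_b=\sum_{(\gamma,a):\,a\le b}\log\phi_a(\gamma)-\int_0^b\!\!\int(\phi_a-1)\,d\nu\,da.\tag{4.3}$$
By the triangle inequality in $L^2$,
$$\mathcal H_a:=\int(\sqrt{\phi_a}-1)^2d\nu\le\frac1{M_{a-}}\,\mathbb E\Big[\int(D_\gamma f)^2d\nu\,\Big|\,\mathcal F_{a-}\Big].$$
The right side is a $\mathbb Q$-martingale with mean at most $K$. Thus
$$\mathbb E_{\mathbb Q}\mathcal H_a\le K,\qquad\mathbb Q[\sup\nolimits_a\mathcal H_a>100K]\le0.01.\tag{4.4}$$

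Let $\varepsilon=10^{-4}/K$ and $b=v-\varepsilon$. Call a path *early* if its label is at most $b$, and *late* if its label is in $(b,v]$. The Poincaré inequality for the late paths gives
$$\mathbb E(f-\sqrt{M_b})^2\le2\,\mathbb E\operatorname{var}(f\mid\mathcal F_b)\le2\varepsilon K .$$
Hence $\mathbb Q$ is within total variation distance $0.02$ of $\mathbb Q'=M_b\mathbb P$, and
$$\mathbb Q[f>2\sqrt{M_b}]\le0.01.\tag{4.5}$$
Under $\mathbb Q'$ the late paths form an ordinary cloud of level $\varepsilon$, independent of the early ones.

*Step 2: records.* Fix $a$. For an initial segment $\gamma_{[0,k]}$ of a path, let $\psi(\gamma_{[0,k]})$ be the mean of $\phi_a$ over its continuation by a killed walk. It depends only on the range and the last site of the segment. It is a martingale along the continuation, if we freeze it at $\phi_a(\gamma)$ upon killing. One step multiplies it by at most $4D\le t$, and killing multiplies it by at most $t$.

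Let $J=\lceil K^{4/\alpha}\rceil$ and $\Theta=t^{2J}$. For $1\le i\le J$, the $i$-th *record time* $k_i$ of $\gamma$ is the first time $k$, later than all previous record times, such that $\psi(\gamma_{[0,k]})\ge\Theta^i$ and $\gamma_k\notin\{\gamma_{k_1},\dots,\gamma_{k_{i-1}}\}$. It is infinite if there is no such time.

Suppose that $\psi(\gamma_0)<\Theta$. We claim that
$$\psi(\gamma_{[0,k]})\le\Theta^it^J\qquad\text{for }k\le k_i.\tag{4.6}$$
Argue by induction on $i$, taking $k>0$ after the previous record time. Let $k'$ be the last time before $k$ at which $\psi<\Theta^i$. By induction, $k'$ is not earlier than the previous record time. Strictly between $k'$ and $k$ the path visits only earlier record sites. Erasing the loops of this stretch changes neither the range nor the last site, and leaves at most $i$ steps. This proves (4.6).

In particular, if $\psi(\gamma_0)<\Theta$ and $\phi_a(\gamma)>\Theta^{J+1}$, then $\gamma$ has $J$ records. Let $\mathcal B$ be the event that some early path satisfies these two inequalities, with $a$ its own label.

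At a first record $\psi\ge4$, and so $\psi\le4(\sqrt\psi-1)^2$. By convexity of $(\sqrt{\cdot}-1)^2$ and (4.4),
$$\mathbb E_{\mathbb Q}\,\#\{\text{paths with a record}\}\le4\,\mathbb E_{\mathbb Q}\int_0^v\mathcal H_a\,da\le4vK.\tag{4.7}$$

*Step 3: exchanging tails.* Consider a configuration with a marked early path whose $i$-th record site $x_i$ exists and is visited by a late path. Take the late path of smallest label through $x_i$, and cut it at its first visit to $x_i$. Cut the marked path at $k_i$, and exchange the two tails, keeping the labels.

This operation leaves unchanged the function $\psi$ of the marked path, its first $i$ records, and the choice of the late path and of its cut. It is therefore an involution. It preserves the product of the $\nu$-weights and the trace, and hence the weight of the configuration under $\mathbb Q$.

Call $i$ *successful* if the exchange is possible and leaves the marked path with exactly $i$ records. For different $i$ the resulting marked configurations are different. So by (4.7), the $\mathbb Q$-expected number of successful pairs (path, $i$) is at most $4vK$.

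On $\mathcal B$, take the first path witnessing $\mathcal B$, and work under $\mathbb Q'$ given $\mathcal F_b$. The record sites $x_1,\dots,x_J$ are distinct. By (2.3) and (2.4), the number of them visited by late paths has mean at least $c\varepsilon J$ and variance at most
$$\varepsilon\sum_{i,i'}\nu(\gamma\ni x_i,x_{i'})\le C\varepsilon J^{2-\alpha}.$$
The tail received at $x_i$ is a fresh killed walk. By (4.6) and Doob's inequality, it produces a further record with probability at most $t^{-J}$. Thus, with conditional probability at least $0.9$, at least $c\varepsilon J$ indices are successful. Passing back to $\mathbb Q$, which agrees with $\mathbb Q'$ on $\mathcal F_b$,
$$0.9\,\mathbb Q[\mathcal B]\le0.02+\frac{4vK}{c\varepsilon J},\qquad\text{so that}\quad\mathbb Q[\mathcal B]\le0.05 .$$

*Step 4: conclusion.* Since $t^{-1}(\sqrt{\psi(\gamma_0)}-1)^2\le\mathcal H_a$, the bound $\mathcal H_a\le100K$ implies $\psi(\gamma_0)<\Theta$. With $\mathbb Q$-probability at least $0.9$, all early paths therefore have $\phi_a(\gamma)\le\Theta^{J+1}$. For $\phi\le4$ we have
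$$\log\phi\le2(\sqrt\phi-1),\qquad2(\sqrt\phi-1)\phi-(\phi-1)\le5(\sqrt\phi-1)^2 .$$
On that event, (4.3) then gives
$$\log M_b\le Y+5\int_0^b\mathcal H_a\,da+(J+1)\log\Theta\cdot\#\{\text{early paths with }\phi_a>4\},$$
where $Y$ is the $\mathbb Q$-compensated sum of $2(\sqrt{\phi_a}-1)1_{\{\phi_a\le4\}}$. By (4.4), $\mathbb E_{\mathbb Q}Y^2\le16vK$, and the last count has mean at most $4vK$. As $\log\Theta\le K^C$, Markov's inequality and (4.5) yield (4.2). ∎

## 5. Proof of the result for the cloud

We come to the sharp threshold. Throughout this section $t=t_1$.

**Theorem 5.1.** *Let $\delta\in(0,1/10)$, and let $u=u(N)\ge c$ satisfy $\mathbb P_u[\mathrm{Cr}(h)]\ge1/2$. Then $u\le C\log\log n$, and*
$$\mathbb P_{(1-4\delta)u}\big[\mathrm{Cr}(\lceil n\log^2n\rceil)\big]\longrightarrow1 .$$

We work on $\mathbb T$ and delete all paths with more than $\ell$ sites, keeping the notation $\nu$ and $\mathbb P_v$. This preserves the hypothesis. At levels up to $\log n$ it changes probabilities by less than $n^{-100}$, so (4.1) now holds with an additive error $O(n^{-100})$. Put
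$$u_i=(1-i\delta)u,\qquad s=\lfloor h/\log^3n\rfloor,\qquad\eta=(\ell\log^3n)^{-2}.$$
Both $n/s$ and $1/\eta$ are bounded by powers of $\log n$. We state four lemmas, deduce the theorem from them, and then prove them.

**Lemma 5.2.** *There are $o=(y,0)$ and $j\in[2s,2h]$ such that $\mathbb P_{u_1}[o\leftrightarrow(y,j)]\ge\eta^2$, and such that under $\mathbb P_{u_1}$ the cluster of $o$ meets every height in $[1,s]$ with probability at least $\eta$.*

Since $o$ is vacant with probability at most $e^{-cu}$, this gives $u\le C\log\log n$, which we use from now on.

Identify the column of $y$ with $\mathbb Z/H\mathbb Z$. Its *classes* are its nonempty intersections with vacant clusters, together with its occupied sites as singletons. Write $\mathcal K(z)$ for the class of $z$.

**Lemma 5.3.** *There are $V\in[\exp(\log^cn),n]$ and $\theta\in(0,1)$ with*
$$\mathbb P_{u_2}[|\mathcal K(0)|\ge V]\ge\theta,\qquad\log\frac1{\theta\eta^2}\le(\log V)^{\kappa^2/10}.$$

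Call a class *large* if it has at least $V$ points. Let $K=\lceil(\log V)^{1/3}\rceil$ and $m=2^K$. Let $F_r$ be the decreasing event that some large class meets both $[-r,r]$ and $j+[-r,r]$.

**Lemma 5.4.** *For some $v\in[u_4,u_3]$, the $\mathbb P_v$-probability that two distinct large classes meet $[-m/2,m/2]$ is at most $1/m$.*

**Lemma 5.5.** *We have $\mathbb P_{u_3}[F_{m/2}]\ge1-\exp(-\log^cn)$.*

*Proof of Theorem 5.1.* Take $v$ from Lemma 5.4. Consider the segments $ij+[-m/2,m/2]$ for $0\le i\le\lceil n\log^2n/s\rceil$. Their number is bounded by a power of $\log n$. So with probability tending to one, each segment meets only one large class, and consecutive segments meet a common one. Then a vacant path joins the first segment to the last.

This path crosses one of the two arcs of $\mathbb Z/H\mathbb Z$ between them, and both arcs are longer than $\lceil n\log^2n\rceil$. By FKG, the probability that neither arc is crossed is at least $(1-\mathbb P_v[\mathrm{Cr}(\lceil n\log^2n\rceil)])^2$. The theorem follows by monotonicity in the level. ∎

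*Proof of Lemma 5.2.* The two-function OSSS inequality [OSSS] concerns $\{0,1\}$-valued functions $f,g$ of independent bits. It states that $|\operatorname{cov}(f,g)|\le\sum_i\delta_i\operatorname{Inf}_i(f)$. Here $\delta_i$ is the probability that a given decision tree for $g$ reads bit $i$, and $\operatorname{Inf}_i(f)$ is the probability that resampling this bit changes $f$.

Our bits record which paths are present. Give a family $\mathcal A$ of paths a level $v\in[v_0,v_1]$, keep the law of the other bits fixed, and let $\omega_{\mathcal A}$ denote the bits of $\mathcal A$. Let $g$ be a decreasing indicator. Suppose that, for all these $v$, $\mathbb Eg\le\vartheta/2$ and some decision tree for $g$ reads each bit of $\mathcal A$ with probability at most $\eta'$. For $F=\{\mathbb E[g\mid\omega_{\mathcal A}]\ge\vartheta\}$ we obtain
$$\tfrac\vartheta2\,\mathbb P_v[F]\le\operatorname{cov}(1_F,g)\le-2\eta'v\,\partial_v\mathbb P_v[F],\qquad\text{hence}\qquad\mathbb P_{v_1}[F]\le(v_0/v_1)^{\vartheta/(4\eta')}.\tag{5.1}$$

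Until further notice, connections are taken inside $G\times[0,h]$. Suppose for a contradiction that
$$\mathbb P_{u_1}[x\leftrightarrow x']\le\eta\qquad\text{whenever }|z(x)-z(x')|\ge s.\tag{5.2}$$
Fix $x$ at height $0$ and $x^*$ at height $h$, and let $u'=(1-\delta/2)u$. For $1\le k\le h/(3s)-1$, divide the paths meeting the slab into three families by their starting height: $\mathcal A$ below $3sk$, $\mathcal M_k$ in $[3sk,3sk+3s)$, and $\mathcal A'$ above.

First let $x'$ have height at least $3sk+2s$. Decide whether $x\leftrightarrow x'$ by exploring the cluster of $x'$. A bit of $\mathcal A$ is read only if its path has a site adjacent to this cluster. By (5.2) this has probability at most $D\ell\eta$. Apply (5.1) on $[u_1,u']$ with $\vartheta=\sqrt\eta$, and take a union bound over $x'$. When $\mathcal A$ has level $u'$, with probability at least $1-e^{-c\log^3n}$,
$$\mathbb P[x\leftrightarrow x'\mid\omega_{\mathcal A}]<\sqrt\eta\qquad\text{for all such }x',\tag{5.3}$$
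where the other paths have any level at least $u_1$.

Next fix $\omega_{\mathcal A}$ satisfying (5.3). Decide whether $x\leftrightarrow x^*$ by exploring the cluster of $x$. Each bit of $\mathcal A'$ is read with probability at most $D\ell\sqrt\eta$. Apply (5.1) to $\mathcal A'$ with $\vartheta=1/2$. By monotonicity we conclude that, for all $v\ge u'$,
$$\mathbb P_v\big[\,\mathbb P_v[x\leftrightarrow x^*\mid\omega_{\mathcal A},\omega_{\mathcal A'}]\ge1/2\,\big]\le e^{-c\log^3n}.$$
Thus the expected variance of $1_{\{x\leftrightarrow x^*\}}$ given $(\omega_{\mathcal A},\omega_{\mathcal A'})$ is at least $\frac12(\mathbb P_v[x\leftrightarrow x^*]-e^{-c\log^3n})$. Apply (2.5) to each of the disjoint families $\mathcal M_k$ and sum over $k$:
$$-v\,\partial_v\mathbb P_v[x\leftrightarrow x^*]\ge c\log^3n\,\big(\mathbb P_v[x\leftrightarrow x^*]-e^{-c\log^3n}\big).$$
Integration over $[u',u]$ gives $\mathbb P_u[x\leftrightarrow x^*]\le e^{-c\log^3n}$. Summing over the $n^2$ pairs contradicts $\mathbb P_u[\mathrm{Cr}(h)]\ge1/2$.

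So (5.2) fails for some pair $x,x'$. After a translation and a reflection, $x=o$ and $z(x')\in[s,h]$. This gives the second assertion. Reflection in the layer of $x'$ and FKG give the first, with $j=2z(x')$. ∎

*Proof of Lemma 5.3.* Let $V_0=\exp(\log^{\kappa^3/20}n)$. If $\mathbb P_{u_2}[|\mathcal K(0)|\ge V_0]\ge\eta/2$, take $V=V_0$ and $\theta=\eta/2$. Assume the contrary. Let $\mathcal C$ be the part of the cluster of $o$ lying in $G\times[1,s]$. We have
$$\mathbb P_{u_2}\big[|\mathcal K(0)|<V_0,\ |\mathcal C|>nV_0^2\big]\le2/V_0 .$$
Indeed, at most $2s/V_0^2$ clusters have more than $nV_0^2$ sites in $G\times[1,2s]$. So at most $2s/V_0$ of the translates of this event by $0,\dots,s-1$ occur together.

Hence, with probability at least $\eta/4$, $\mathcal C$ meets every height in $[1,s]$ at level $u_1$ and has at most $nV_0^2$ sites at level $u_2$. In that case every height in $[1,s]$ contains a site $x$ for which
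$$B_x=\{x\in\mathcal C,\ |\mathcal C|\le nV_0^2\}$$
holds at both levels. At either level, $\sum_x\mathbb P[B_x]\le nV_0^2$.

Let $\Lambda=(3\log V_0)^{1/\kappa}$. Call a height *light* if all its sites $x$ satisfy $\mathbb P_{u_1}[o\leftrightarrow x]\le e^{-\Lambda}$. If half of the heights in $[1,s]$ were light, summing (4.1) over their sites would give $s\eta/8\le2n/V_0+1$, which is false.

By reflection and FKG, at least $s/2$ values $z\in[1,s]$ therefore satisfy $\mathbb P_{u_1}[o\leftrightarrow(y,2z)]\ge e^{-2\Lambda}$. So $|\mathcal K(0)|\ge se^{-2\Lambda}/4\ge\sqrt n$ with probability at least $e^{-2\Lambda}/4$. Since $\Lambda\le C\log^{\kappa^2/20}n$, we can take $V=\sqrt n$ and $\theta=e^{-2\Lambda}/4$. ∎

*Proof of Lemma 5.4.* Let $R=(V/2)^{1/K}$, and put $W_k=2R^k$ for $0\le k\le K$. Let $e_k(v)$ be the maximum, over $1\le i\le2^k$, of the $\mathbb P_v$-probability of
$$E=\{\mathcal K(0)\ne\mathcal K(i),\text{ and both classes have at least }W_k\text{ points}\}.$$
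For $i=1$ this event is empty, because adjacent vacant sites are connected. Thus $e_0=0$.

For $k\ge1$ and $i\ge2$, let $z=\lfloor i/2\rfloor$ and
$$B_z=\{|\mathcal K(z)|<W_{k-1}\},\qquad\mathcal N=\sum_{\text{classes }\mathcal K}\big(1\wedge|\mathcal K|/W_k\big).$$
Removing paths merges classes. A merger never increases $\mathcal N$, and a merger that destroys $E$ lowers $\mathcal N$ by $1$. So $\mathcal N-1_E$ is an increasing function of the trace, as is $1_{B_z}$. FKG gives $\operatorname{cov}(1_E,1_{B_z})\le\operatorname{cov}(\mathcal N,1_{B_z})$. For $v\le u_2$ we also have $\mathbb P_v[B_z^c]\ge\theta$, and $\mathbb P_v[E\cap B_z^c]\le2e_{k-1}(v)$. Therefore
$$\theta\,e_k(v)\le2e_{k-1}(v)+H^{-1}\operatorname{cov}_v(\mathcal N,\mathcal S),\qquad\mathcal S=\sum_{z'}1_{B_{z'}},$$
where we used vertical translation invariance.

Adding one path creates at most $C\ell$ new classes. So $0\le D_\gamma\mathcal N\le C\ell$ and $0\le D_\gamma\mathcal S\le C\ell W_{k-1}$. Moreover $\mathcal N\le H/W_k$ and $\mathcal S\le H$. By (2.5),
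$$\int_0^u\operatorname{var}_v\mathcal N\,dv\le\frac{Cu\ell H}{W_k},\qquad\int_0^u\operatorname{var}_v\mathcal S\,dv\le Cu\ell W_{k-1}H .$$
Cauchy–Schwarz and iteration give
$$\int_{u_4}^{u_3}e_K(v)\,dv\le C(3/\theta)^Ku\ell R^{-1/2}.$$
Here $\log R\ge\frac12(\log V)^{2/3}$, while $K\log(3/\theta)\le C(\log V)^{1/2}$. So $e_K(v)\le R^{-1/4}$ for some $v\in[u_4,u_3]$. A union bound over pairs of points finishes the proof. ∎

*Proof of Lemma 5.5.* Set
$$\Lambda_1=\tfrac18\log m,\qquad\Lambda_2=\tfrac12\Lambda_1^\kappa,\qquad\mu=e^{-\Lambda_2},\qquad\varepsilon=2\Lambda_2^{-\kappa},\qquad r'=\lfloor\sqrt m\rfloor .$$
Then $1/\varepsilon$ is of order $(\log V)^{\kappa^2/3}$, and in particular at least $\log^cn$. By pigeonholing, choose $r\in[2r',m/2]$ with $\int_0^u\mathbb P_v[F_r\setminus F_{r-2r'}]\,dv\le Cu/\sqrt m$. Call $v\le u$ *regular* if $\mathbb P_v[F_r\setminus F_{r-2r'}]\le m^{-1/4}$. The other levels have measure at most $Cum^{-1/4}$.

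Write $F=F_r$, and let $\mathcal J$ be an independent copy of $\mathcal I^\varepsilon$. For a set $I$ of sites and a height $z$, define
$$\varrho(I)=\mathbb P[I\cup\mathcal J\in F],\qquad a_z(I)=\mathbb P\big[I\cup\big(\mathcal J\cap(G\times[z-\ell,z+\ell])\big)\notin F\big],$$
$$\lambda_z(I)=\nu(\gamma\text{ starts at height }z,\ I\cup\gamma\notin F),\qquad\lambda=\sum_z\lambda_z .$$
The events defining $a_z$ are independent for heights more than $4\ell$ apart. Hence
$$\varrho\le e^{-\varepsilon\lambda},\qquad\varrho\le\exp\Big(-\frac1{C\ell}\sum_za_z\Big).\tag{5.4}$$

*Step 1: a given height is rarely decisive.* Let $B_z=\{\varrho\ge\mu,\ a_z>\mu\}$. By (5.4), at most $C\ell\Lambda_2/\mu$ of these events occur together. The same holds for the events $B_z'$ obtained by replacing $F$ with $F_{r-r'}$ and the condition $\varrho\ge\mu$ with $\varrho\ge\mu/2$.

For $|z'|\le r'$, the translate of $F_{r-r'}$ by $z'$ lies between $F_{r-2r'}$ and $F_r$. So if $I\in B_z$ and $\mathbb P[I\cup\mathcal J\in F_r\setminus F_{r-2r'}]\le\mu/2$, then the translate of $I$ by $-z'$ lies in $B'_{z-z'}$. Averaging over $z'$ shows that, when $v+\varepsilon$ is regular,
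$$\mathbb P_v[B_z]\le\frac2\mu m^{-1/4}+\frac{C\ell\Lambda_2}{\mu r'}\le e^{-\Lambda_1}.\tag{5.5}$$

*Step 2: paths do not stay pivotal for long.* Let
$$\mathcal R(v)=\sum_z\mathbb E\big[\lambda_z(\mathcal I^v);\ \mathcal I^{v+2\varepsilon}\in F\big].$$
By (5.4), $\mathcal R(v)\le\mathbb E_v[\lambda\varrho]\le1/\varepsilon$ at every level. Suppose now that $v\in[u_3,u_2]$ and that $v+2\varepsilon$ is regular. We bound three contributions.

(a) Suppose $a_z(\mathcal I^v)\le\mu$. Given $\mathcal I^v$, the event defining $a_z$ is an increasing event of the trace $\mathcal J$. Apply (4.1) to it at the levels $\varepsilon/2$ and $\varepsilon$, with $\Lambda=\Lambda_2$. This gives
$$1-e^{-\varepsilon\lambda_z/2}\le2e^{-2/\varepsilon}a_z+O(n^{-100}).$$
Since $\varrho\sum_za_z\le C\ell$ by (5.4), the contribution is at most $C\ell e^{-2/\varepsilon}/\varepsilon$.

(b) Suppose $\varrho(\mathcal I^{v+\varepsilon})<\mu$. Conditioning on the cloud up to level $v+\varepsilon$ bounds the contribution by $\mu\,\mathbb E_v[\lambda\varrho]\le\mu/\varepsilon$.

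(c) In the remaining case, monotonicity shows that both $\mathcal I^v$ and $\mathcal I^{v+\varepsilon}$ lie in $B_z$, and $\lambda_z(\mathcal I^v)\le\Lambda_2/\varepsilon$. By (5.5) we can apply (4.1) with $\Lambda=\Lambda_1$, for which $e^{-\Lambda^\kappa}=\mu^2$. The contribution is at most $C(\Lambda_2/\varepsilon)\,\mu^2\,\ell\Lambda_2/\mu$.

Adding the levels that are not regular, we find
$$\int_{u_3}^{u_2}\mathcal R(v)\,dv\le e^{-1/\varepsilon}.\tag{5.6}$$

*Step 3: the threshold.* Let $b=\sqrt{2u\varepsilon}$, and take $[v_0,v_0+b]\subset[u_3,u_2]$. Put $p_0=\mathbb P_{v_0}[F]$, $p_1=\mathbb P_{v_0+b}[F]$ and
$$f=\frac1b\int_{v_0}^{v_0+b}1\{\mathcal I^v\in F\}\,dv .$$
The variable $f$ equals $1$ with probability $p_1$ and $0$ with probability $1-p_0$. So its variance is at least $p_1(1-p_0)$.

The levels $v\in[v_0,v_0+b]$ with $\mathcal I^v\in F$ and $\mathcal I^v\cup\gamma\notin F$ form an interval. Call its length $l_\gamma$. Adding $\gamma$ with any label changes $f$ by at most $l_\gamma/b$. By (2.5) and (5.6),
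$$\int\mathbb E\,l_\gamma\,d\nu=p_0-p_1,\qquad\int\mathbb E\,(l_\gamma-2\varepsilon)_+\,d\nu\le e^{-1/\varepsilon}.$$
Since $l_\gamma^2\le2\varepsilon l_\gamma+b(l_\gamma-2\varepsilon)_+$, the Poincaré inequality for the labelled cloud gives $p_1(1-p_0)\le p_0-p_1+ue^{-1/\varepsilon}/b$. Hence
$$p_0(1-p_1)\ge2p_1(1-p_0)-e^{-1/(2\varepsilon)}.\tag{5.7}$$

By FKG and Lemmas 5.2 and 5.3, $\mathbb P_{u_2}[F]\ge\theta\eta^2\ge\exp(-\varepsilon^{-1/3})$. Suppose that also $\mathbb P_{u_3}[F^c]\ge\exp(-\varepsilon^{-1/3})$. Then on $[u_3,u_2]$ the odds of $F$ stay between $\exp(-\varepsilon^{-1/3})$ and $\exp(\varepsilon^{-1/3})$. By (5.7), they grow by a factor of at least $3/2$ each time the level is lowered by $b$. There are at least $c\varepsilon^{-1/2}$ such steps, a contradiction. Since $F\subset F_{m/2}$, the lemma follows. ∎

## 6. A lower bound on the threshold

Theorem 5.1 requires $u\ge c$, and this section supplies that bound. As in the work of Drewitz, Prévost and Rodriguez [DPR], it comes from the Gaussian free field.

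**Proposition 6.1.** *There is $c_1>0$ such that $\mathbb P_{c_1}[\mathrm{Cr}(h)]\to1$ for $t=t_1$.*

*Proof.* We begin with $t=t_2$. Give each edge of $\mathbb T$ the conductance $c_{xx'}=(1-1/t)/(2D)$, and join every site to an extra vertex $\dagger$ by a conductance $1/t$. Up to lazy steps, $\nu$ is the excursion measure from $\dagger$.

Let $\varphi$ have density proportional to $\exp\{-\frac12\sum c_{xx'}(\varphi_x-\varphi_{x'})^2\}$, with the sum over edges and $\varphi_\dagger=\lambda>0$. Given $\varphi$, open each edge independently with probability $1-\exp\{-2c_{xx'}(\varphi_x\varphi_{x'})_+\}$. Let $\mathcal C$ be the open cluster of $\dagger$. By Lupu's coupling ([L]; see [ALS] for this form), the cloud can be constructed on the same space with $\mathcal I^{\lambda^2/2}\subset\mathcal C$.

Let $U\subset\mathbb T$, and let $\Gamma\subset\mathbb T\setminus U$ contain the outer vertex boundary $\partial U$. On the event $\{U\cap\mathcal C=\emptyset,\ \Gamma\subset\mathcal C\}$, all edges leaving $U$ are closed. On this event the values outside $U$ have density
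$$\exp\Big\{-\frac12\sum_{x,x'\notin U}c_{xx'}(\varphi_x-\varphi_{x'})^2\Big\}\,\Pi(\varphi)\,\mathcal Z_U(\varphi),\tag{6.1}$$
up to a constant independent of $\lambda$. Here $\Pi$ is the probability that all of $\Gamma$ is joined to $\dagger$ by open edges outside $U$. It is nondecreasing in every variable, including $\lambda$, and it vanishes unless $\varphi>0$ on $\Gamma$. The last factor is
$$\mathcal Z_U(\varphi)=\int_{\mathbb R^U}\exp\Big\{-\frac12\sum_{x,x'\in U}c_{xx'}(\chi_x-\chi_{x'})^2-\frac12\sum_{x\notin U,\,x'\in U}c_{xx'}(\varphi_x+|\chi_{x'}|)^2\Big\}d\chi .$$
Its integrand is an even log-concave perturbation of the free field on $U$ with zero boundary values. By the Brascamp–Lieb inequality [BL], such a perturbation does not increase the second moment of $\chi_{x'}$, which is therefore at most $g_t(x',x')\le C$. Consequently
$$\partial_{\varphi_x}\log\mathcal Z_U\ge-(\varphi_x+C)\sum_{x'\in U}c_{xx'}\qquad\text{for }x\in\Gamma\cup\{\dagger\}.\tag{6.2}$$

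First take $\Gamma=\mathbb T\setminus U$, that is, condition on $\mathcal C$. All values in $\mathcal C$ are positive. By (6.1) and (6.2), for $x\in\mathcal C$ the density of $\varphi_x$ given the other values in $\mathcal C$ is a nondecreasing multiple of $e^{-r^2/2-Cr}$ on $r>0$. Hence
$$E[\varphi_x\mid\mathcal C]\ge c_2\qquad\text{for all sites }x\in\mathcal C.\tag{6.3}$$

Next let $S=G\times\{0\}$, and let $\mathcal W$ be the union of the components of $\mathbb T\setminus\mathcal C$ that meet $S$. Fix a possible value $U\subset G\times(-h,h)$ of $\mathcal W$. The event $\{\mathcal W=U\}$ has the form above, with $\Gamma=(S\cup\partial U)\setminus U$. Let $\lambda\le c_2/2$ and $M(x)=E[\varphi_x\mid\mathcal W=U]-\lambda$.

By (6.3), $M\ge c_2/2$ on $\Gamma$. Off $U\cup\Gamma$, integration by parts in (6.1) and the monotonicity of $\Pi$ show that $M$ is superharmonic for the killed walk. A walk from outside $U$ that reaches $S$ must hit $\Gamma$. So $M\ge0$ off $U$, and $M\ge c$ at heights between $h$ and $\sqrt t$. Differentiating (6.1) in $\lambda$ and using (6.2),
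$$\partial_\lambda\log P[\mathcal W=U]\ge\frac1t\sum_{x\notin U}M(x)-\frac{C|U|}t\ge\frac{cn}{\sqrt t},$$
because $|U|\le2nh=o(n\sqrt t)$. Integrate over $\lambda\in[c_2/4,c_2/2]$ and sum over $U$. At $\lambda=c_2/4$ this gives
$$P[\mathcal W\subset G\times(-h,h)]\le e^{-cn/\sqrt t}\longrightarrow0 .$$
Thus, for $t=t_2$ and $v_0=c_2^2/32$, the event $F$ that a vacant path joins height $0$ to one of the heights $\pm h$ has $\mathbb P_{v_0}$-probability tending to one.

We pass to $t_1$ through the walk. Stop $X$ when $L^0$ first reaches $v_0n/2$. With probability tending to one this happens before $k_0$, and by (3.3) the local time is then $(v_0/2+o(1))n$ throughout $[-h,h]$. By Proposition 3.1(i) and (3.1), the trace of the walk lies in $F$ with probability tending to one. By Proposition 3.1(ii), so does $\mathcal I^{v_0/4}$ for $t=t_1$. Finally, FKG and reflection give $\mathbb P_{v_0/4}[F^c]\ge\mathbb P_{v_0/4}[\mathrm{Cr}(h)^c]^2$. ∎

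## 7. Proof of the result for the walk

We now transfer Theorem 5.1 to the walk by means of Proposition 3.1.

*Proof of Theorem 1.1.* Take $t=t_1$. The crossing probability decreases continuously from $1$ to $0$ in the level, so we can define
$$\mathbb P_u[\mathrm{Cr}(h)]=1/2,\qquad u_N=u/D.\tag{7.1}$$
Proposition 6.1 and Theorem 5.1 give $c\le u\le C\log\log n$. Let $k(v)$ be the first $k$ with $\max_zL_k^z\ge vn$. With probability tending to one, $k(2u)\le k_0$ and $|Z_k|<n\log n$ for all $k\le k_0$. Fix $\delta\in(0,1/10)$.

*The walk does not disconnect early.* By Theorem 5.1 and translation invariance, at level $(1-4\delta)u$ a vacant path crosses $G\times[-n\log n,n\log n]$ with probability tending to one. By Proposition 3.1(i) and (3.1), applied with a sufficiently small constant in place of $\delta$, the same is true for the trace of $X$ at time $k((1-5\delta)u)$. This trace lies inside the slab, so it does not disconnect the cylinder.

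*The walk disconnects soon afterwards.* Every interval of $w$ heights contains at least $\log^2n$ slabs of height $h$ at mutual distances larger than $2\ell$. After deleting the paths with more than $\ell$ sites, the crossings of these slabs at level $u$ are independent, and each has probability at most $2/3$. So w.o.p. every such interval in $[-n^2,n^2]$ contains a slab with no vacant crossing.

At time $k((1+\delta)u)$, by (3.3), the local time exceeds $(1+\delta/2)un$ throughout one of these intervals. By Proposition 3.1(ii), the trace contains $\mathcal I^u$ at these heights, and so disconnects the cylinder.

*Removing the lazy steps.* The number of vertical steps out of layer $z$ before time $k$, minus $L_k^z/D$, is a martingale with bounded increments and bracket at most $L_k^z$. By Freedman's inequality it is $o(n)$ in probability, uniformly in $z$ and $k\le k_0$. Since $\delta$ is arbitrary, (1.1) follows.

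The vertical steps form a simple random walk on $\mathbb Z$. By Révész's invariance principle for local times [R], their number up to time $\tau_N(au_N)$, divided by $(u_Nn)^2$, converges in distribution to $a^2\zeta$ for each fixed $a>0$. We use here that, by Brownian scaling, the hitting time of a level by $\sup_vL(v,\cdot)$ is almost surely continuous at any fixed level.

By (2.1), the walk on $G$ has mixing time at most $n^{2-c}$. So the function $\deg-2\beta_N$ on $G$ equals $(1-p)\chi$ for some $\chi$ with $\|\chi\|_\infty\le Cn^{2-c}$. By (3.4) and Doob's inequality, uniformly in $k\le k_0$ and up to errors that are $o(n^2)$ in probability, the first $k$ steps of $X$ include $\beta_Nk/D$ horizontal steps and $k/D$ vertical ones. Hence
$$\frac{\tau_N(au_N)}{(1+\beta_N)u_N^2n^2}\ \text{ converges in distribution to }a^2\zeta .$$
Taking $a=1\pm\delta$ in (1.1) and letting $\delta\to0$ proves (1.2). ∎

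## 8. Examples

Only (H1) and (H2) have to be checked, and (H1) is clear in each case below. The first three families are those for which the local pictures were determined in [W].

### 8.1 Boxes

In $[0,N-1]^d\cap\mathbb Z^d$, with $d\ge2$, a ball of radius $r\le dN$ has at least $c(d)r^d$ points. Theorem 1.1 also covers the rectangles $[0,N^\lambda]\times[0,N]$ for every $\lambda\in(0,1]$, where a ball of radius $r\le2N$ has at least $cr^{1+\lambda}$ points.

### 8.2 Sierpinski graphs

The Sierpinski graph of depth $N$ has diameter $2^N$. For $k\le N$, each vertex lies in a copy of the graph of depth $k$, which has diameter $2^k$ and at least $3^k$ vertices. So (H2) holds with $1+\epsilon_0=\log3/\log2$.

### 8.3 Regular trees

Let $G_N$ be the ball of radius $N$ in the $(d+1)$-regular tree, with $d\ge2$. From $y$, move $\lfloor r/2\rfloor$ steps towards the root, stopping there if necessary, and then descend. This shows that $|B(y,r)|\ge2^{\lfloor r/2\rfloor}$ for $r\le2N$.

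### 8.4 Expanders and perturbed bases

In a sequence of bounded-degree expanders, balls grow exponentially until they contain half of the vertices, and the diameter is logarithmic. So (H2) holds, whether or not the graphs are transitive. Finally, among graphs of bounded degree, (H2) is preserved by uniform quasi-isometries. The limit law (1.2) thus persists under arbitrary bounded distortions of any of these bases.
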